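\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\jw}{\langle w\rangle}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}[proposition]{Definition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{assumption}{Assumption}

\title[Bulk stability at degenerate rate constants]{Sharp criteria for bulk stability of planar stochastic reaction networks at degenerate rate constants}
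\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the behavior in the bulk of two-species stochastic mass-action systems, allowing singular points at infinity of arbitrary order. Only two explicit types of cancellation are excluded, and for many reaction graphs the result holds for every choice of rate constants. A Newton polygon algorithm, stopped at the scale of the noise, reduces the system to finitely many one-dimensional problems. These give a necessary and sufficient condition for almost sure exit from the bulk, and the exact critical exponent for pointwise dissipated energy functions and for the moments of excursions. We exhibit a network with three reactions whose deterministic solutions blow up from an open set of initial states, while its stochastic model is stable in the bulk with critical exponent $1/12$.
\end{abstract}

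\maketitle

\section{Introduction}

A stochastic chemical reaction network (CRN) has a stationary regime only if its copy numbers return from large values. Proofs of this property usually separate the \emph{boundary}, where some species is scarce, from the \emph{bulk}, where all species are abundant. For one species, the possible behaviors are classified in~\cite{XHW}. For weakly reversible networks, positive recurrence is the subject of the recent preprints~\cite{AACLM} (two species) and~\cite{CC,PDZ} (any number). Without such structure, the boundary can change the recurrence class~\cite{AM}, and noise can stabilize a network whose deterministic model blows up in the bulk~\cite{AL25}.

Agazzi and Laurence~\cite{AL26} turned the last observation into a criterion for two species. Their Theorem~4.1 gives an energy function, of order $\|x\|^b$ at the boundary, that is dissipated in the bulk at suitable stopping times. It requires that all singular points of the compactified vector field be non-degenerate, that the attractive ones be convergent, that the dominant drift never be horizontal, and that $b$ not be too large. No converse is proved there, and the degenerate cases are left open.

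We treat these cases and obtain criteria in both directions. Multiple singular points, curves on which the dominant drift vanishes, whole arcs of singular points and horizontal drifts are all allowed. Theorem~\ref{t:Moments} identifies the exponent $b_*$ below which polynomial energy functions exist and above which they do not. Theorem~\ref{t:Exit} decides whether the process leaves the bulk almost surely. Corollary~\ref{c:AL} recovers the theorem of~\cite{AL26} with pointwise dissipation. Two types of cancellation remain excluded, see Section~\ref{s:Scope}.

The answer at degenerate rate constants cannot be inferred from nearby ones. In our main example, $b_*$ equals $0$, $1/12$ or $\infty$ according as one rate constant is below, at or above $2$. At the value $2$, noise neutralizes a divergent direction that attracts an open set of trajectories.

Several tools are borrowed. The first step of our construction is the compactification used in~\cite{AL26}. We iterate it by the Newton polygon method for differential equations, see~\cite{Cano}. Lyapunov functions assembled over scaling regions appear in~\cite{HM,AM}. Along slow curves we use Lamperti's criterion~\cite{Lamperti} together with correctors, in the spirit of~\cite{LW}. The additional idea is to stop the iteration when the noise becomes as strong as the drift. This makes the iteration finite, and leaves local problems that can be solved sharply.

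Sections~\ref{s:Model} and~\ref{s:Res} describe the model and the resolution, and Section~\ref{s:Main} states the results. Sections~\ref{s:Gen} and~\ref{s:Slow} contain the local estimates. Energy functions are built in Section~\ref{s:Patch} and shown to be optimal in Section~\ref{s:Conv}. Section~\ref{s:Traps} deals with almost sure exit.

\section{Model and notations}\label{s:Model}

\subsection{Chemical reaction networks}
There are two species $S_1,S_2$ and finitely many reactions $\nu$, with source $y^\nu\in\N^2$, reaction vector $\xi^\nu\neq0$ and rate
\[
\lambda_\nu(x)=\kappa_\nu x_1^{(y^\nu_1)}x_2^{(y^\nu_2)},\qquad \kappa_\nu>0,\qquad n^{(k)}=n(n-1)\cdots(n-k+1).
\]
We assume that the network is planar, i.e., that the $\xi^\nu$ span $\R^2$. With $\partial_\nu=\xi^\nu\cdot\nabla$, the generator, the drift and the noise are
\[
\cA f(x)=\sum_\nu\lambda_\nu(x)\big(f(x+\xi^\nu)-f(x)\big),\quad
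\cD f=\sum_\nu\lambda_\nu\partial_\nu f,\quad
\cQ(f)=\sum_\nu\lambda_\nu(\partial_\nu f)^2 .
\]
These formulas are also used at non-integer points. In estimates, $c$ and $C$ are positive constants that may change, and $f\asymp g$ means $cg\le f\le Cg$.

\subsection{Polytope}
We measure the effect of a reaction relative to the copy numbers it changes. Let $\cM=\{y^\nu-e_i:\ \xi_i^\nu\ne0\}$, and for $m\in\cM$ set
\[
v_m=\Big(\sum_{y^\nu=m+e_1}\kappa_\nu\xi^\nu_1,\ \sum_{y^\nu=m+e_2}\kappa_\nu\xi^\nu_2\Big).
\]
The deterministic model is $\frac{d}{dt}\log x=\sum_m x^mv_m$. A \emph{vertex} is a point of $\cM$ that is the only maximizer of $\langle\cdot,\omega\rangle$ for some $\omega\in(0,\infty)^2$.

\begin{assumption}\label{a:1}
$v_m\neq0$ for every vertex $m$.
\end{assumption}

A direction $\omega\in(0,1]^2$ with $\max\omega_i=1$ is \emph{critical} if the maximizer is not unique or if $\omega=(1,1)$. There are finitely many critical directions, all rational.

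\subsection{Example}
Our running example is
\begin{equation}\label{e:Ex}
2S_1\xrightarrow{\ 1\ }4S_1+S_2,\qquad S_1+S_2\xrightarrow{\ \kappa\ }S_2,\qquad 2S_2\xrightarrow{\ 1\ }S_2 .
\end{equation}
Its vertices are $(2,-1)$ and $(0,1)$, with $v_m=(0,1)$ and $v_m=(-\kappa,-1)$. Only the diagonal is critical. For $\kappa=2$ the deterministic model satisfies $\frac{d}{dt}(x_1-x_2)=(x_1-x_2)^2$, so every solution starting with $x_1>x_2$ blows up.

\subsection{Dissipation and stability}
The bulk is $\cB_K=\{x\in\N^2:x_1,x_2\ge K\}$, with $K$ large. Let $(X_n)$ be the jump chain and $T_K$ its exit time from $\cB_K$.

\begin{definition}
For $b>0$, the system is \emph{$b$-stable in the bulk} if, for some $K$ and $C$,
\[
\E_x\sup_{n\le T_K}\|X_n\|^b\le C\|x\|^C\qquad\text{for all }x\in\cB_K .
\]
\end{definition}

A \emph{supersolution} on a set is a function with $\cA f\le0$ there. A nonnegative supersolution, stopped at the exit from the set, is a supermartingale. The chain leaves every finite subset of $\cB_K$ almost surely, since any reaction can be repeated. Hence it leaves every subset of $\cB_K$ carrying a nonnegative supersolution that tends to infinity. Finally, $\cA(f\wedge g)(x)\le\cA f(x)$ whenever $f(x)\le g(x)$.

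\section{Resolution at infinity}\label{s:Res}

\subsection{Charts}
Fix a critical direction. After exchanging the species if necessary, it is $(1/\gamma,1)$ with $\gamma\geq1$. Put
\[
r=x_1,\qquad \ell=\log r,\qquad u=x_2/x_1^\gamma,\qquad \rho_0=\max_{m\in\cM}(m_1+\gamma m_2).
\]
Note that $r$ counts the \emph{rarer} species. A \emph{chart} of \emph{depth} $\beta\ge0$ is a coordinate
\[
w=r^\beta(u-h(r)),
\]
where $h$ is a finite linear combination of powers $r^{-e}$ with $0\le e<\beta$, and all exponents are rational. Both $\cD w$ and $\cD\ell$ are finite sums of powers of $r$ times polynomials in $w$. Let $r^\rho$ be the highest power occurring in either, and let $F(w)$ and $G(w)$ be its coefficients in $\cD w$ and $\cD\ell$.

The \emph{main chart} is $w=u$, with domain $(0,\infty)$. All other charts have domain $\R$. In the main chart $\rho=\rho_0$ by Assumption~\ref{a:1}, and we write $F_0,G_0$ for $F,G$. Moreover $\cQ(u)=r^{\rho_0-1}(D_0(u)+o(1))$, where
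\[
D_0(u)=\sum\kappa_\nu u^{y_2^\nu}(\xi_2^\nu-u\xi_1^\nu)^2\ \ \text{if }\gamma=1,\qquad
D_0(u)=\sum\kappa_\nu u^{y_2^\nu}(\gamma u\xi_1^\nu)^2\ \ \text{if }\gamma>1,
\]
and the sums run over the reactions with $y^\nu_1+\gamma y^\nu_2=\rho_0+1$.

\begin{assumption}\label{a:2}
For each critical direction, $F_0$, $F_0'$ and $D_0$ have no common zero in $(0,\infty)$.
\end{assumption}

The \emph{roots} of a chart are the zeros of $F$ in its domain, or the zeros of $G$ if $F\equiv0$. They cut the domain into open intervals, the \emph{arcs}.

\subsection{The algorithm}
At depth $\beta$ the noise $\cQ(w)$ is at most of order $r^{\rho_0-1+2\beta}$. Consider a chart with $\rho>\rho_0-1+2\beta$, such as the main chart, and a root $w_*$. With $z=r^{-\beta}(w-w_*)$ there is a finite expansion
\begin{equation}\label{e:Newton}
(\cD\ell,\ \cD\log|z|)=\sum_{i,\ k\ge-1}r^iz^k\,(p_{ik},q_{ik}),\qquad p_{i,-1}=0 .
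\end{equation}
Among its nonzero terms, those maximizing $i-k\beta$ give
\begin{equation}\label{e:FG}
F=\sum(q_{ik}+\beta p_{ik})(w-w_*)^{k+1},\qquad G=\sum p_{ik}(w-w_*)^k .
\end{equation}
The \emph{pivot} $(i,k)$ is the maximizer with the smallest $k$. Since $w_*$ is a root, $k\ge0$. Let $\beta'$ be the smallest number greater than $\beta$ at which $i-k\beta'$ equals either $\rho_0-1+2\beta'$, or $i'-k'\beta'$ for another nonzero term. The pivot is the only maximizer at depths in $(\beta,\beta')$.

The chart $w'=r^{\beta'}z$ is the \emph{child} of the root. Its exponent is $\rho'=i-k\beta'$. If $\rho'>\rho_0-1+2\beta'$, we repeat the construction at each of its roots. Otherwise we stop and call the child a \emph{noisy leaf}. It carries the number $D=D_0(u_*)$, where $u_*$ is the root of the main chart from which it descends.

There is one exception, which ensures that $D>0$ on noisy leaves. Suppose that $D_0(u_*)=0$. Then $G_0\equiv0$ if $\gamma>1$, and $F_0=(u_*-u)G_0$ if $\gamma=1$. By Assumption~\ref{a:2}, $u_*$ is a simple zero of $F_0$. We replace $\beta'$ by any smaller positive rational, stop, and call this child a \emph{quiet leaf}. On it $F=f_1w$ and $G=g$, for constants such that
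\begin{equation}\label{e:Quiet}
\gamma>1,\ \ g=0,\ \ f_1\neq0\qquad\text{or}\qquad \gamma=1,\ \ f_1=-(1-\beta')g\neq0 .
\end{equation}
On quiet leaves and on arcs we set $D=0$.

\begin{lemma}
The algorithm produces finitely many charts, all of depth at most $1/2$.
\end{lemma}

\begin{proof}
Since $k\ge0$, the exponent $\rho$ does not increase along a branch. Hence $\rho_0-1+2\beta\le\rho\le\rho_0$ in every chart, and $\beta\le1/2$.

The child of a root with pivot $(i,k)$ has $\deg F\le k+1$ and $\deg G\le k$. So $k$ does not increase either, and on an infinite branch it would eventually be constant. In each later chart, $F=a(w-w_*)^{k+1}$ and $G=a'(w-w_*)^k$, with $k\ge1$ if $a=0$. At least two terms of the preceding expansion~\eqref{e:Newton} are maximizers, so $w_*\neq0$. Expanding in powers of $w$, we see that there are maximizers $(i,k)$ and $(i',k-1)$. The depth $i-i'$ therefore belongs to the additive group generated by the exponents of $r$ in that expansion, and recentering at $w_*$ does not enlarge this group. The depths would be increasing and bounded in a discrete group, which is impossible. Each chart has finitely many roots, so the tree is finite.
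\end{proof}

\subsection{Rays and sectors}
The \emph{rays} are the two axes, the leaves, and the arcs of the charts that are not leaves. A \emph{strip} of an arc or leaf is a set $\{w\in I\}$, with $I$ a compact subinterval of the arc, respectively of $\R$. Neighboring rays are separated by \emph{sectors}. Each sector has coordinates $(s,s')$, one for each of its two rays, a \emph{rate} $\theta>0$, and a \emph{velocity} $(\alpha,\alpha')\neq0$. There are two kinds.

\begin{itemize}
\item Let $\omega,\omega'$ be consecutive among $(1,0)$, the critical directions and $(0,1)$, and let $m$ be the vertex exposed between them. Set
\[
\log x=s\omega+s'\omega',\qquad \theta=x^m,\qquad v_m=\alpha\omega+\alpha'\omega'.
\]
\item A root with pivot $(i,k)$ gives one sector for each sign of $z$. It joins the arc on that side of the root to the corresponding end of the child. Set
\[
\gamma\,(\ell,\log|z|)=s\,(1,-\beta)+s'(1,-\beta'),\qquad\theta=r^i|z|^k,
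\]
and define the velocity by $\gamma(\operatorname{sgn}z)^k(p_{ik},q_{ik})=\alpha(1,-\beta)+\alpha'(1,-\beta')$.
\end{itemize}

We write $\cS(L)=\{s,s'\ge L\}$. There $\log\|x\|=s+s'+O(1)$. From the $x_1$-axis to the $x_2$-axis, the rays $0,1,\dots,N$ alternate with the sectors. For each large $L$, the sets $\cS(L)$ and one strip for each arc and leaf cover $\cB_K$ when $K$ is large.

\emph{When a ray and an adjacent sector are considered together, $s$ is the coordinate of that ray.} The sector corresponds to an \emph{end} of the ray, which we call \emph{rising} if $\alpha>0=\alpha'$. For an arc or leaf, let $d=|w-w_*|$ at a finite end $w_*$, and $d=1/|w|$ at an infinite end. Then $s'$ is a positive multiple of $\log(1/d)$, and $\ell-s/\gamma$ is a multiple of $s'$. Also $\theta=r^\rho\theta_0$, with $\theta_0$ a power of $d$. The extreme terms of $F$ and $G$ give, as $d\to0$,
\begin{equation}\label{e:End}
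F\,\frac{ds'}{dw}=\theta_0(\alpha'+o(1)),\qquad G=\theta_0(p+o(1)),
\end{equation}
for a constant $p$, which equals $\alpha/\gamma$ if $\alpha'=0$.

\begin{definition}
A sector is \emph{escaping} if $\alpha,\alpha'\ge0$. If $\alpha<0<\alpha'$, it \emph{leads} from the ray of $s$ to the ray of $s'$, with \emph{gain} $\alpha'/|\alpha|$. The \emph{amplification} $A_j\ge1$ is the largest product of gains along a directed path, possibly empty, starting from ray $j$.
\end{definition}

\subsection{Thresholds and traps}\label{s:Thr}
On an arc or leaf we use the operators
\[
\cL=\tfrac D2\partial_w^2+F\partial_w+G\partial_\ell,\qquad
\cL_b\phi=\tfrac D2\phi''+F\phi'+\gamma bG\phi .
\]
A leaf is \emph{confining} if $wF(w)<0$ for large $|w|$. It then carries a probability measure $\pi$, with density proportional to $\exp(\frac2D\int_0^wF)$ if $D>0$, and equal to the Dirac mass at $0$ if $D=0$. If $G\not\equiv0$, its \emph{mean drift} is $\mu=\pi(G)$. If $G\equiv0$, the leaf is \emph{slow}. Its mean drift $\mu$ and its \emph{variance} $\sigma^2$, not both zero, are then obtained by finitely many quadratures in Section~\ref{s:Slow}.

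\begin{definition}
The \emph{threshold} $\tau_j\in[0,\infty]$ of a leaf $j$ is
\begin{itemize}
\item $\sup\{b>0:\ \mu+\gamma b\sigma^2/2<0\}$ if it is slow;
\item $\inf\{b>0:\ \text{some nonzero solution of }\cL_b\phi=0\text{ has two zeros}\}$ if it is noisy and not slow;
\item $0$ if it is quiet with $g>0$, and $\infty$ for the remaining quiet leaves.
\end{itemize}
Here $\sup\emptyset=0$ and $\inf\emptyset=\infty$. For arcs and axes, $\tau_j=\infty$.
\end{definition}

For the $x_1$-axis, let $m$ be the vertex of the adjacent sector, and put
\[
P(n)=\sum_{y_1^\nu=m_1}\kappa_\nu n^{(y_2^\nu)}\xi^\nu_2,\qquad
Q(n)=\sum_{y_1^\nu=m_1}\kappa_\nu n^{(y_2^\nu)}(\xi^\nu_2)^2 .
\]
The $x_2$-axis is always treated symmetrically.

\begin{definition}
A \emph{trap} is any of the following:
\begin{itemize}
\item[(T1)] a sector with $\alpha>0$ and $\alpha'>0$;
\item[(T2)] an arc or leaf with a rising end, near which $F$ is nonzero and points towards that end;
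\item[(T3)] an arc or leaf with $F\equiv0$ and two rising ends;
\item[(T4)] a confining leaf with $\mu>0$;
\item[(T5)] an axis with a rising end, such that $Q\equiv0$ or $\lim_{n\to\infty}2nP(n)/Q(n)>1$.
\end{itemize}
\end{definition}

Finally, each ray has a \emph{speed} $\varrho_j\ge-2$. It is $m_1$ for the $x_1$-axis, and $\rho/\gamma$ for arcs and leaves, with two exceptions. On a slow leaf it is $\bar\rho/\gamma$, with $\bar\rho$ from Section~\ref{s:Slow}. On a quiet leaf with $g=0$, the reactions changing $S_1$ have total rate of order $r^{\rho_1+1}$ for some $\rho_1<\rho$; if $f_1>0$, the speed is $\rho_1/\gamma$.

\section{Main results and strategy of the proof}\label{s:Main}

\subsection{Main results}
Set $b_*=0$ if some sector is escaping, and otherwise
\[
b_*=\min_j\frac{\tau_j}{A_j}\in[0,\infty].
\]
A vector $(b_0,\dots,b_N)$ is \emph{admissible} if $0<b_j<\tau_j$ for all $j$, and $\alpha b_j+\alpha'b_{j+1}<0$ for the sector between any two rays $j$ and $j+1$.

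\begin{theorem}\label{t:Moments}
Let Assumptions~\ref{a:1} and~\ref{a:2} hold.
\begin{enumerate}
\item[(a)] For every admissible vector there are $K$ and a positive function $V$ such that, on $\cB_K$,
\begin{equation}\label{e:Main}
c\|x\|^{\min_jb_j}\le V\le C\|x\|^C,\qquad \cA V\le-c\|x\|^{\min_j(b_j+\varrho_j)}.
\end{equation}
Moreover $V\asymp\|x\|^{b_0}$ when $x_2$ is bounded, and $V\asymp\|x\|^{b_N}$ when $x_1$ is bounded.
\item[(b)] If $0<b<b_*$, there is an admissible vector with $\min_j b_j>b$, and the system is $b$-stable in the bulk.
\item[(c)] If $b>b_*$, the system is not $b$-stable in the bulk. For no $K$ is there a supersolution $V\geq0$ on $\cB_K$ with $c\|x\|^b\le V\le C\|x\|^C$ on $\cB_K$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t:Exit}
Let Assumptions~\ref{a:1} and~\ref{a:2} hold. If there is no trap and $K$ is large, then $T_K<\infty$ almost surely from every state. If there is a trap, then for every $K$ we have $T_K=\infty$ with positive probability from some state.
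\end{theorem}

If $b_j+\varrho_j>0$ for all $j$, then~\eqref{e:Main} gives the Foster--Lyapunov inequality $\cA V\le-1$ for large $K$. This can always be arranged when $b_*>2$, and when $b_*>0$ and all speeds are nonnegative. The following corollary is proved in Appendix~\ref{s:Cor}.

\begin{corollary}\label{c:AL}
Under the hypotheses of \cite[Theorem~4.1]{AL26}, with any $b>0$ and $M>0$, there are $K$ and a function $V$ tending to infinity such that $V\asymp\|x\|^b$ for bounded $x_2$, and $\cA V\le-1$ at every state of $\cB_K$ with $x_2\le Mx_1$.
\end{corollary}

\subsection{Comments on the assumptions}\label{s:Scope}
Assumption~\ref{a:1} can fail only if the reactions leaving a single complex create and destroy a species at exactly balanced rates. This is a coordinatewise version of the ghost complexes excluded in~\cite{AL26}. Assumption~\ref{a:2} is automatic if $D_0>0$, which is a property of the graph. Off the diagonal, it means that the rarer species changes at the leading order. On the diagonal, it means that the reaction vectors of highest order are not all parallel to one positive vector. If $D_0>0$ in every critical direction and no complex changes a species in both directions, the theorems therefore apply to \emph{all} rate constants.

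We do not treat the excluded cases. Without Assumption~\ref{a:1}, noise may dominate a whole sector. Without Assumption~\ref{a:2}, distinct branches of the flow may lie within one jump of each other. We also leave open the endpoint $b=b_*$. Part (c) concerns moments and pointwise dissipation, and says nothing about dissipation at arbitrary stopping times. As in~\cite{AL26}, positive recurrence requires separate estimates at the boundary.

\subsection{Examples}\label{s:Examples}
\emph{Diagonal roots with nonzero drift.} Let $\gamma=1$, $D_0(u_*)>0$, $g=G_0(u_*)>0$, and $f=F_0'(u_*)$. The pivot is $(\rho_0,0)$. The powers of $r$ in~\eqref{e:Newton} are integers, so the child is a noisy leaf of depth $1/2$, with $F=(f+g/2)w$ and $G=g$. Both sectors have velocity $(g+2f,-2f)$, the arc coming first.

If $f<0$, there is a trap, of type (T1), (T3) or (T4) according as $g+2f$ is positive, zero or negative. If $f>0$, the substitution $\phi=e^{-(f+g/2)w^2/D}\chi$ gives Hermite's equation, and $\tau=f/g+1/2$. The gain from the leaf to either arc is $1+g/2f$, so $b_*\le f/g$. This is the bound on $b$ assumed in~\cite{AL26}, which is thus necessary for $b$-stability, up to the endpoint. If $f=0$, the sectors are escaping and $b_*=0$. A double root then gives a trap (T2), whereas a repulsive triple root gives none.

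\emph{The network~\eqref{e:Ex}.} Here $F_0=(1-u)^2+(\kappa-2)u^2$, $G_0=2-\kappa u$ and $D_0>0$. If $\kappa>2$ there is no root, the velocities are $(-1,1)$ and $(-\kappa,\kappa-1)$, and $b_*=\infty$. If $\kappa<2$, the root $1/(1+\sqrt{2-\kappa})$ has $f<0<g$, and there is a trap.

If $\kappa=2$, the root $u_*=1$ has pivot term $rz\,(-2,1)$. Its child is a noisy leaf of depth $1/3$, with
\begin{equation}\label{e:ExLeaf}
\cL_b\phi=2\phi''+\tfrac13w^2\phi'-2bw\phi .
\end{equation}
The rays are axis, arc, leaf, arc, axis, and the velocities are $(-1,1)$, $(-1,3)$, $(-3,1)$, $(-2,1)$. The leaf has amplification $1$, and its threshold is $1/12$ by Appendix~\ref{s:Kummer}. Hence $b_*=1/12$. All speeds are positive, so the process leaves the bulk in finite expected time.

\subsection{Strategy of the proof}
In a sector the noise is negligible, and $(s,s')$ moves along the velocity. We use there the function $e^{b_js+b_{j+1}s'}$. Across a ray we use $r^{\gamma b_j}\phi(w)$ with $\cL_{b_j}\phi<0$, which is possible below the threshold. Slow leaves, and quiet leaves with $g=0$, need lower order corrections. Since the rays form a chain, the multiplicative constants can be matched one after the other. Conversely, the growth exponents of any supersolution along the rays satisfy the weak form of the same inequalities. Theorem~\ref{t:Exit} uses logarithmic versions of these functions.

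\section{Approximation of the generator}\label{s:Gen}

A \emph{monomial} of a sector is a function $e^{bs+b's'}$ with $b,b'\in\R$. It is \emph{dissipative} if $\alpha b+\alpha'b'<0$.

\begin{lemma}\label{l:Sector}
As $\min(s,s')\to\infty$, a bounded displacement of $x$ changes $(s,s')$ by $o(1)$, and every monomial $M$ satisfies $\cA M=\theta M\,(\alpha b+\alpha'b'+o(1))$.
\end{lemma}

\begin{proof}
Let $J_\nu=|\xi_1^\nu|/x_1+|\xi_2^\nu|/x_2$. Then $J_\nu\le C/\min x_i\to0$ and $\sum_\nu\lambda_\nu J_\nu\le C\sum_{m\in\cM}x^m$.

In a sector of the first kind, every other $m'\in\cM$ satisfies $x^{m'}/\theta=e^{-as-a's'}$ with $a,a'\ge0$ not both zero, and this tends to $0$. The falling factorials and the second order Taylor remainder contribute $O(M\sum\lambda_\nu J_\nu/\min x_i)=o(\theta M)$.

In a sector of the second kind, the terms of~\eqref{e:Newton} other than the pivot are $o(\theta)$ for the same reason. This gives the estimate for $\cD M$. Next, $M$ is a product of powers of $r$ and $|z|$, with $|z|\ge r^{-1/2}$, $\partial_\nu z=O(J_\nu)$ and $\partial_\nu^2z=O(J_\nu^2)$. Hence relative jumps are $O(r^{-1/2})$, and
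\[
|\cA M-\cD M|\le CMz^{-2}\sum_\nu\lambda_\nu J_\nu^2\le CMr^{\rho_0-1}z^{-2}.
\]
Finally $r^{\rho_0-1}z^{-2}/\theta=e^{-as-a's'}$ with $a>0$ and $a'\ge0$, by the stopping rule.
\end{proof}

On an arc or leaf, let $\jw$ be $1+|w|$ plus the reciprocals of the distances from $w$ to the finite ends. A smooth function $f(\ell,w)$ is \emph{tame} if $f$ and each of its derivatives are bounded by a power of $\ell\jw$ for large $\ell$. Fix $\delta>0$ such that $1/2$, $\gamma$ and all depths lie in $\delta\Z$. The \emph{order} of a term $r^af$, with $f\not\equiv0$ tame, is $a$.

\begin{lemma}\label{l:Ray}
Let $f$ be tame and $a\in\R$. There are tame functions $f_0=\cL f+aGf,\ f_1,f_2,\dots$ such that, for each $n$, for small $\eps$, and uniformly for $\jw\le r^\eps$,
\[
\cA(r^af)=r^{a+\rho}\Big(\sum_{k<n}r^{-k\delta}f_k+O\big(r^{-n\delta}(\ell\jw)^{C}\big)\Big).
\]
The $f_k$ depend only on $w$ if $f$ does, or if $a=0$ and $f=\ell$.
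\end{lemma}

\begin{proof}
In the coordinates $(r,w)$,
\[
\partial_{x_1}=\partial_r+r^{-1}\big(\beta w-r^\beta(\gamma u+rh')\big)\partial_w,\qquad\partial_{x_2}=r^{\beta-\gamma}\partial_w .
\]
If $\xi^\nu_1\ne0$, then $\partial_\nu$ lowers the order by at least $1-\beta$, and $\lambda_\nu$ has order at most $\rho_0+1$. If $\xi^\nu_1=0$, these numbers become $\gamma-\beta$ and $\rho_0+\gamma$. The $k$-th Taylor term of $\cA(r^af)$ is therefore a finite sum of terms of order at most $a+\rho_0+1-k(1-\beta)$. The first one is $\cD(r^af)$. For $k\ge2$ the bound is less than $a+\rho$, except for $k=2$ on a noisy leaf, where the coefficient of $r^{a+\rho}$ is $\frac D2\partial_w^2f$. The remainders obey the same bounds, because $r$ and $\jw$ change by bounded factors along a jump.
\end{proof}

We record two consequences. First, for tame $f$, small $\eps$ and large $r$,
\begin{equation}\label{e:Transfer}
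\cL f\le-(\ell\jw)^{-C}\ \text{ and }\ \jw\le r^\eps\quad\Longrightarrow\quad \cA f\le-r^{\rho-\delta/2}.
\end{equation}
Second, a monomial of a sector adjacent to an arc or leaf has the form $r^{\gamma b}\phi(w)$, with $\phi$ a power of $d$. If it is dissipative, then $\cL_b\phi<0$ near the corresponding end. This follows by letting $r\to\infty$ with $w$ fixed in the two lemmas.

\section{Slow leaves}\label{s:Slow}

On a confining leaf, the equation $\cL\psi=f-\pi(f)$ has a tame solution $\psi(w)$ for every tame $f(w)$. If $D=0$, take $\psi'=(f-f(0))/F$. If $D>0$, write $\pi$ also for the density and take
\[
\tfrac D2\pi\psi'=\int_{-\infty}^w(f-\pi(f))\pi=-\int_w^\infty(f-\pi(f))\pi .
\]
Then $\psi'$ grows polynomially, because $\pi$ decays at least at an exponential rate. Higher derivatives are read from the equation.

Let the leaf now be slow. Since $G\equiv0$, $\cA\ell$ has order less than $\rho$, and the coefficient of $r^{\rho-n\delta}$ in $\cA(r^{-n\delta}\psi)$ is $\cL\psi$. We can thus choose tame $\psi_1(w),\psi_2(w),\dots$ successively so that, as formal series,
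\[
\Psi=\ell+\sum_{n\ge1}r^{-n\delta}\psi_n,\qquad
\cA\Psi=r^\rho\sum_{n\ge1}\mu_nr^{-n\delta},\qquad
\cQ(\Psi)=r^\rho\sum_{n\ge1}g_n(w)r^{-n\delta},
\]
with \emph{constants} $\mu_n$. Any such choice may be used. Both $\mu_n$ and $g_n$ depend only on $\psi_1,\dots,\psi_n$. Let $n_*$ be the first index with $\mu_n\neq0$ or $g_n\not\equiv0$, and define
\[
\mu=\mu_{n_*},\qquad\sigma^2=\pi(g_{n_*}),\qquad\bar\rho=\rho-n_*\delta .
\]

\begin{lemma}
The index $n_*$ exists, $\bar\rho\ge-2\gamma$, $\sigma^2\geq0$, and $(\mu,\sigma^2)\neq(0,0)$.
\end{lemma}

\begin{proof}
At fixed $w$, any truncation of $\Psi$ satisfies $r\partial_r\Psi\to1$, and the vector field $r\partial_r$ has Euclidean length $O(r^\gamma)$. The $\xi^\nu$ span $\R^2$ and the rates are bounded below, so $\cQ(\Psi)\ge c\|\nabla\Psi\|^2\ge cr^{-2\gamma}$. This proves the first two claims. Since $\cQ\ge0$, we have $g_{n_*}\ge0$, which proves the others if $D>0$.

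On a quiet leaf it remains to check that the first nonzero $g_n$ is constant. Here $u=u_*+r^{-\beta}w$, and only the reactions changing $S_1$ act on functions of $r$. By induction, $\psi_n$ is constant as long as $\rho-n\delta>\rho_1-\beta$. The part of $\Psi$ depending on $w$ thus has order at most $\rho_1-\rho-\beta$. Hence $\partial_\nu\Psi\sim\xi_1^\nu/r$ if $\xi_1^\nu\ne0$. The other reactions contribute to $\cQ(\Psi)$ at order at most $2\rho_1-\rho-\gamma<\rho_1-1$. So the leading term of $\cQ(\Psi)$ is a positive constant times $r^{\rho_1-1}$.
\end{proof}

From now on $\Psi$ is truncated at $n_*$. Let $\cL\chi=(\sigma^2-g_{n_*})/2$, and for $a\in\R$ and an integer $n\geq1$ put
\[
U_a=e^{a\Psi}+a^2r^{a+\bar\rho-\rho}\chi,\qquad
\tilde U=\log\Psi-r^{\bar\rho-\rho}\ell^{-2}\chi,\qquad
Z_{a,n}=r^{a+\bar\rho-\rho-1}w^{2n}.
\]

\begin{lemma}\label{l:Slow}
Both sectors adjacent to a slow leaf lead to it, with gain $1$. For small $\eps$, independent of $n$, and uniformly for $|w|\le2r^\eps$, we have $U_a\sim r^a$ and
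\[
\cA U_a=r^{a+\bar\rho}\big(a\mu+\tfrac12a^2\sigma^2+o(1)\big),\qquad \cA Z_{a,n}\le C_nr^{a+\bar\rho-1}.
\]
If $\mu=0$, then also $\cA\tilde U=r^{\bar\rho}\ell^{-2}(-\sigma^2/2+o(1))$.
\end{lemma}

\begin{proof}
As $G\equiv0$, both sectors have $\alpha+\alpha'=0$, and $\alpha'<0$ by~\eqref{e:End}. In particular $r^a|w|^{a'}$ is dissipative exactly when $a'>0$. So $\cA Z_{a,n}\le0$ outside a strip, and Lemma~\ref{l:Ray} gives the bound inside it.

Each term $\lambda_\nu(\partial_\nu\Psi)^2$ is nonnegative, hence of order at most $\bar\rho$. A further derivative lowers the order by at least $1/2$. For small $\eps$ we obtain
\[
\sum_\nu\lambda_\nu\big(\Psi(x+\xi^\nu)-\Psi(x)\big)^2=r^{\bar\rho}\big(g_{n_*}+O(r^{-\delta/2})\big),\quad
\cA\Psi=r^{\bar\rho}\big(\mu+O(r^{-\delta/2})\big).
\]
Also $\Psi=\ell+O(r^{-\delta/2})$, and the jumps of $\Psi$ are $O(r^{-1/2})$. Expand the exponential and the logarithm to second order. By Lemma~\ref{l:Ray}, the terms containing $\chi$ replace $g_{n_*}$ by $\sigma^2$.
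\end{proof}

\section{Patching of the different regions}\label{s:Patch}

We use the following observation on noisy leaves. If $\phi>0$ is a nonconstant solution of $\cL_b\phi=0$ on an interval, then
\begin{equation}\label{e:Power}
\cL_{tb}\,\phi^t=\tfrac D2\,t(t-1)\,\phi^{t-2}\phi'^2 .
\end{equation}
For $t\notin\{0,1\}$ the right side has a fixed sign and, by analyticity, isolated zeros. At each zero $w_0$ we may add to $\phi^t$ a small multiple of $(w-w_0)^2$, cut off near $w_0$. This makes the sign strict everywhere.

\begin{proposition}\label{p:Local}
Fix an admissible vector, and give each sector its monomial $e^{b_js+b_{j+1}s'}$. For each arc or leaf there is a function that satisfies~\eqref{e:Main} for large $r$, on its strips and on the two adjacent sets $\cS(L)$ with $L$ large. In each of these sectors it is a positive multiple of the monomial where $s'\ge s/2$.
\end{proposition}

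\begin{proof}
The monomials satisfy~\eqref{e:Main} on $\cS(L)$, by Lemma~\ref{l:Sector} and because $\theta\ge e^{\varrho_js+\varrho_{j+1}s'}$. Let $b$ be the exponent of the ray, put $a=\gamma b$, and write the two monomials as $r^a\phi_\pm(w)$. In the first two cases we find $\phi>0$ with $\cL_b\phi<0$, proportional to $\phi_\pm$ near the ends. Then $r^a\phi$ is the required function, by Lemma~\ref{l:Ray}.

\emph{Case 1: arcs, and quiet leaves with $g<0$.} For $\psi=\phi'/\phi$ we need $F\psi+aG<0$. This holds near the ends for $\psi=\phi_\pm'/\phi_\pm$. At every point, either $F\neq0$ or $G<0$. Indeed, if $F\equiv0$ on an arc, then $G$ has no zero there and is negative near the ends. So the inequality is locally solvable, and a partition of unity gives $\psi$.

\emph{Case 2: noisy leaves that are not slow.} Let $b<b'<\tau_j$. The solution of $\cL_{b'}\phi=0$ that vanishes at $-n$ with positive slope is positive on $(-n,\infty)$. Normalizing at $0$ and passing to a limit gives a positive solution on $\R$. It is nonconstant if $G\not\equiv0$. If $G\equiv0$, then $wF>0$ near at least one end. So $\exp(-\frac2D\int_0^wF)$ is integrable there, and its integral from that end gives a nonconstant positive solution. By~\eqref{e:Power} with $t=b/b'$, there is $\phi_1>0$ with $\cL_b\phi_1<0$ on $\R$.

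Let $\phi_2>0$ equal $|w|^\eta\phi_\pm$ near $\pm\infty$, with $\eta>0$ so small that the corresponding monomials are dissipative. After adding a small multiple of $\phi_2$ to $\phi_1$, we still have $\cL_b\phi_1<0$, and now $\phi_1/\phi_\pm\to\infty$. Hence $\psi_1=\phi_1'/\phi_1$ exceeds $\psi_+=\phi_+'/\phi_+$ on intervals arbitrarily far to the right. On one of them, put $\psi=\zeta\psi_1+(1-\zeta)\psi_+$, with $\zeta$ decreasing smoothly from $1$ to $0$. The inequality
\[
\tfrac D2(\psi'+\psi^2)+F\psi+aG<0
\]
holds for $\psi_1$ and $\psi_+$. It holds for $\psi$ by convexity and because $\zeta'(\psi_1-\psi_+)\le0$. The other end is symmetric, and we take $\phi=\exp\int\psi$.

\emph{Case 3: slow leaves.} Here $\phi_\pm=|w|^{a_\pm}$ with $a_\pm>0$. Fix $W$ such that, for $|w|\ge W-1$, we have $\phi_\pm\ge3$ and the sector estimate applies. Let $V_1=U_a+Z_{a,n}$. By Lemma~\ref{l:Slow} and $b<\tau_j$, we have $\cA V_1\le-cr^{a+\bar\rho}$ for $|w|\le2r^\eps$. Near $|w|=W$, $V_1<r^a\phi_\pm$. Near $|w|=r^\eps$, the opposite inequality holds if $n$ is large. Take $V_1$ for $|w|\le W$, the minimum of the two functions for $W\le|w|\le r^\eps$, and $r^a\phi_\pm$ beyond.

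\emph{Case 4: quiet leaves with $g=0<f_1$.} We first center the chart, as in~\cite[Section~6]{AL26}. The functions $r^{-\rho}\cD w$ and $r^{-\rho}\cD\ell$ are polynomials in $w$ and $r^{-\delta}$, with limits $f_1w$ and $0$. Since $f_1\neq0$, we can solve order by order for a polynomial $H$ in $r^{-\delta}$, without constant term, such that for bounded $w$ and any prescribed $n$,
\[
\cD(w-H)=r^\rho\big((f_1+o(1))(w-H)+O(r^{-n})\big).
\]
Choose $e\in(0,1-\beta)$ such that
\[
\rho_1<\rho_2:=\max(\rho_1-1,\rho-\gamma)+2(\beta+e)<\rho .
\]
This is possible since $\rho_2<\rho$ at $e=0$ and $\rho_2>\rho_1$ at $e=1-\beta$. Put $y=r^e(w-H)$ and $V_1=r^{a+e}(1+y^2)^{-1/2}$.

For $|w|\le3$, the jumps of $y$ are $o(1)$ and $\cQ(y)\asymp r^{\rho_2}$. Moreover $\partial_\nu^2y=0$ if $\xi_1^\nu=0$, and $\partial_\nu^2y=O(1/r)$ otherwise. Taylor's formula gives
\[
\frac{\cA V_1}{V_1}=-(f_1+o(1))\frac{r^\rho y^2}{1+y^2}+\frac{\cQ(y)}2\Big(\frac{2y^2-1}{(1+y^2)^2}+o(1)\Big)+O(r^{\rho_1})\le-cr^{\rho_2}.
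\]
Here we use the second term for $|y|\le1/2$ and the first for $|y|\ge1/2$. Also $V_1\ge cr^a$, and $V_1\sim r^a/|w|$ for $1/2\le|w|\le3$.

Dissipativity means that $\phi_\pm$ are negative powers of $|w|$. Choose $\phi>0$ on $|w|\ge1/2$, proportional to $\phi_\pm$ at infinity, with $w\phi'<0$, $\phi(\pm1)>1$ and $\phi(\pm2)<1/2$. Then $\cL_b\phi<0$. Take $V_1$ for $|w|\le1$, $V_1\wedge r^a\phi$ for $1\le|w|\le2$, and $r^a\phi$ beyond.

Quiet leaves with $g>0$ have threshold $0$ and do not occur.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:Moments}(a) and (b)]
Use the monomials next to the two axes. Going from ray $0$ to ray $N$, multiply each local function by a constant, so that it agrees with the previous one where $s/2\le s'\le2s$. This gives $V$ and proves (a).

Let $b<b'<b_*$, and let $n_j$ be the length of the longest directed path from ray $j$. If a sector leads from $j$ to $j'$, then $n_j>n_{j'}$, and $A_j$ is at least the gain times $A_{j'}$. All other sectors have $\alpha,\alpha'\le0$. Hence $b_j=b'A_j(1+\eps)^{n_j}$ is admissible for small $\eps$. After enlarging $K$, the lower bound in~\eqref{e:Main} also holds at the exit state. The maximal inequality gives $\mathbb P_x(\sup_{n\le T_K}\|X_n\|\ge R)\le CV(x)R^{-b'}$, which proves (b).
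\end{proof}

\section{Optimality of the exponent}\label{s:Conv}

\begin{lemma}\label{l:Line}
Consider a sector with velocity $v$, and let $\eta>0$. For large $L$, from any state of $\cS(L)$, the following holds with probability at least $1/2$. Up to and including the exit from $\cS(L)$, the displacement of $(s,s')$ has the form $tv+E$ with $t\ge0$ and $\|E\|\le\eta t+C_\eta$.
\end{lemma}

\begin{proof}
Write the displacement as $t_0v+t_1v^\perp$, with $v^\perp$ a unit normal. The functions $e^{\pm t_1-\eta t_0}$ are multiples of dissipative monomials and start at $1$. Each ever exceeds $e^2$ with probability at most $e^{-2}$. Otherwise $|t_1|\le\eta t_0+2$, so $t_0\geq-2/\eta$, and we take $t=\max(t_0,0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:Moments}(c)]
If the system is $b$-stable, the Markov property shows that $V(x)=\E_x\sup_{n\le T_K}\|X_n\|^b$ is a supersolution as in the statement. So let $V$ be any such supersolution. We prove that $b\le b_*$. For an arc or leaf $j$, define
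\[
b_j=\inf_I\ \liminf_{r\to\infty,\ w\in I}\frac{\log V(x)}{\log\|x\|}\in[b,\infty),
\]
where the infimum runs over its strips. For the axes put $b_j=b$.

\emph{Step 1: no sector is escaping.} Suppose that $\alpha,\alpha'\ge0$, and fix a large $R$. Start from a state with $(s,s')=(n,n)+o(1)$, with $n\to\infty$. If $\eta$ is small, then on the event of Lemma~\ref{l:Line} both coordinates stay above $n/2$ until $s+s'\ge Rn$. Optional stopping gives $V(x)\ge ce^{bRn}$. For large $R$ this contradicts the upper bound on $V$.

\emph{Step 2: crossing a sector.} Suppose that a sector leads from $j$ to $j'$ with gain $\Lambda$. We claim that for each $\eta'>0$ there are $L'$ and $C$ with
\begin{equation}\label{e:Lower}
\log V\ge(b_{j'}-\eta')(\Lambda s+s')-C\qquad\text{on }\cS(L').
\end{equation}
Start from $(s_0,s_0')\in\cS(L+C_\eta)$. On the event of Lemma~\ref{l:Line} with small $\eta$, the chain stays in a finite set until it leaves $\cS(L)$, and it leaves through $s<L$. At that time $t\ge(s_0-L-C_\eta)/(|\alpha|+\eta)$ and $s'\ge s_0'+(\alpha'-\eta)t-C_\eta$. The exit state lies in a fixed strip of $j'$, unless $j'$ is an axis. In both cases $\log V\ge(b_{j'}-\eta)s'-C$ there. Optional stopping gives~\eqref{e:Lower}.

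\emph{Step 3: if moreover $j$ is an arc or a noisy leaf, then $b_j\ge\Lambda b_{j'}$.} Say the sector lies at the right end. For an arc, \eqref{e:End} shows that $F>0$ near this end, hence on the whole arc. Given a strip $I$, take $I\subset(w_0,w_1)$, with $w_0,w_1$ inside the ray and $s'>L'$ at $w_1$. For large $R$, the function $f=e^{Rw}$ satisfies $\cL f>0$ on $[w_0,w_1]$. Let $\ell_0$ be the initial value of $\ell$, and put
\[
H=f(w)-f(w_0)-\eta\big(\sqrt{1+(\ell-\ell_0)^2}-1\big).
\]
On $[w_0,w_1]$ we have $\cA f\ge cr^\rho$, while the generator of the square root is $O(r^\rho)$, uniformly in $\ell_0$. So $\cA H\ge0$ for small $\eta$ and large $r$. The function $H$ is bounded above and is at least $c$ initially. It is nonpositive if $w\le w_0$ or $|\ell-\ell_0|\ge C$. Hence, with probability bounded below, the chain reaches $w_1$ with $\ell=\ell_0+O(1)$. By~\eqref{e:Lower}, $\log V\ge(b_{j'}-\eta')\Lambda\log\|x\|-C$ on the strip.

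\emph{Step 4: $b_j\le\tau_j$ for every leaf.} Suppose not. We construct a function $W$ on a region around the leaf with the following properties, for some $0<a<\gamma b_j$. For large $r$, $\cA W>0$ in the region, and $W<0$ just beyond its sides. Moreover $W\le Cr^a$, and $W$ is unbounded above.

If the leaf is noisy and not slow, take $b'<b_j$ and a solution $\phi$ of $\cL_{b'}\phi=0$ that is positive between two consecutive zeros. Take $t\in(1,2)$ with $tb'<b_j$. The right side of~\eqref{e:Power} tends to $+\infty$ at the two zeros. After the correction described there, $\cL_{tb'}\phi^t$ is therefore bounded below by a positive constant. Subtracting a small constant and shrinking the interval gives $\tilde\phi$ with $\cL_{tb'}\tilde\phi>0$, negative at the endpoints and positive somewhere. Put $W=r^{\gamma tb'}\tilde\phi$.

If the leaf is quiet with $g>0$, then $f_1<0$. Put $W=r^a(1-w^2)$ on an interval slightly larger than $[-1,1]$. If the leaf is slow, take $\tau_j<a/\gamma<b_j$ and $W=U_a-Z_{a,n}$ on $|w|\le r^\eps$, with $n$ large.

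In all cases $r^a/V\to0$ in the region. On strips this is the definition of $b_j$. For slow leaves we also use~\eqref{e:Lower} with $\Lambda=1$. Restrict the region to $r\ge R$, and subtract a constant from $W$ so that it is negative at all exit states. Then $W/V$ attains a positive maximum $k$ at a state $x$ of the region. The function $kV-W$ vanishes at $x$ and is nonnegative one jump away, so $\cA(kV-W)(x)\ge0$. This contradicts $\cA V\le0<\cA W$.

\emph{Conclusion.} By~\eqref{e:End}, $\alpha'$ has the sign of $f_1$ at both ends of a quiet leaf. So no directed path passes through a quiet leaf, and no nonempty one starts from a quiet leaf with finite threshold. Step 3 thus applies along every path from a leaf with $\tau_j<\infty$. It gives $A_jb\le b_j\le\tau_j$, so $b\le b_*$.
\end{proof}

\section{Traps and almost sure exit}\label{s:Traps}

Let $\cN_j(\eps)$ be the region around ray $j$ bounded by the curves $s'=\eps s$ of the adjacent sectors. We call these curves its \emph{sides}. For an arc or leaf, $\jw\le r^{C\eps}$ in this region. A side is \emph{incoming} if $\alpha'<\eps\alpha$ for all small $\eps$. Otherwise the opposite strict inequality holds, and the side is \emph{outgoing}. The side at a rising end is incoming.

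For each incoming side, multiply the dissipative monomial $e^{n(s'-\eps s)}$ by a cutoff in $w$ that equals $1$ near that end. Let $B$ be the sum of these functions. Then $B\ge1$ just beyond the incoming sides, and $B\to0$ at infinity in $\cN_j(\eps/2)$. By Lemmas~\ref{l:Sector} and~\ref{l:Ray},
\begin{equation}\label{e:Barrier}
\cA B\le C_nr^{\rho-n\eps}\qquad\text{on }\cN_j(\eps),
\end{equation}
with $n$ as large as we wish. For an axis no cutoff is needed, and $\cA B\le0$ in the bulk.

We also need an estimate near a rising $x_1$-axis. There $v_m$ is a positive multiple of $e_1$, so $m_2\geq0$ and $\cA x_1^{-1/2}\le-cx_1^{m_1-1/2}$. All reactions changing $S_2$ have $y_1^\nu\le m_1$. For $f(n)=n^{-\eta}$ or $f(n)=\log\log n$, it follows that
\[
\cA f(x_2)=x_1^{m_1}\Big(Pf'+\tfrac12Qf''\big(1+O(1/x_2)\big)\Big)+O(x_1^{m_1-1}x_2^C).
\]
Under (T5), the bracket is nonpositive for $f=n^{-\eta}$, with $\eta$ small and $x_2$ large. If (T5) fails, the rational function $2nP/Q$ is at most $1+O(1/n)$, and the bracket is nonpositive for $f=\log\log n$. With the respective choice of $f$, for small $\eps$ and large $K$,
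\begin{equation}\label{e:Axis}
x_1^{-1/2}+f(x_2)\quad\text{is a supersolution on }\cN_0(\eps)\cap\cB_K .
\end{equation}

\subsection{Traps retain the process}
It suffices to find a subset of $\cB_K$ with a positive supersolution $H$ that has infimum $0$ and is bounded away from $0$ at the exit states. For arcs and leaves we restrict to $r\geq R$ with $R$ large, which adds only finitely many exit states. We use~\eqref{e:Transfer} and~\eqref{e:Barrier} throughout.

\emph{(T1)} Take $H=e^{-s}+e^{-s'}$ on $\cS(L)$.

\emph{(T2)} Near the end in question, $G\ge c\theta_0$ and $\cL d<0$. On a leaf, the latter holds because $\cL d=-|F|w^{-2}+D|w|^{-3}$. Take $H=1/\ell+d+B$ on $\cN_j(\eps)\cap\{d\le d_0\}$, on that side.

\emph{(T3)} On an arc $G>0$, and we take $H=1/\ell+B$ on $\cN_j(\eps)$. On a leaf, let $\psi$ be a multiple of $\sqrt{1+w^2}$ so large that $\cL(\ell+\psi)\ge c$. Since $\psi'$ is bounded, $\cL(\ell+\psi)^{-1}\le-c(\ell+\psi)^{-2}$ for large $\ell$. Take $H=(\ell+\psi)^{-1}+B$.

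\emph{(T4)} If the leaf is slow, take $H=U_a+Z_{a,n}$ on $|w|\le r^\eps$, with $a<0$ close to $0$ and $n$ large. Otherwise let $\cL\psi=\mu-G$. On any confining leaf $\cL w^{2n}\le C-cw^{2n}$. Hence, for small $\eta$ independent of $n$ and large $\ell$,
\begin{equation}\label{e:Conf}
\cL(w^{2n}\ell^{-3})\le C_n\ell^{-3}\qquad\text{for }|w|\le2\ell^\eta .
\end{equation}
So $H=\ell^{-1}-\psi\ell^{-2}+w^{2n}\ell^{-3}$ satisfies $\cL H\le-(\mu+o(1))\ell^{-2}$ on $|w|\le\ell^\eta$. It is large beyond this region if $2n\eta>3$.

\emph{(T5)} Add $B$ to the function in~\eqref{e:Axis}, enlarging $K$ if necessary.

This proves the second assertion of Theorem~\ref{t:Exit}.

\subsection{Rays that are not traps}

\begin{lemma}\label{l:NoTrap}
If an arc or leaf $j$ is not a trap, then for small $\eps$ there is a function $V$ on $\cN_j(\eps)$ with $V\to\infty$, $V\le r^C$ and $\cA V\le-r^{-C}$ for large $r$.
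\end{lemma}

\begin{proof}
\emph{Slow and quiet leaves.} On a slow leaf, take $U_a$ with small $a>0$ if $\mu<0$, and $\tilde U$ if $\mu=0$. On another quiet leaf, take $\ell$ if $g<0$. If $g=0$, take the function of Case 4 of Proposition~\ref{p:Local}, with $a=1$ and $\phi_\pm=1/|w|$.

\emph{Other confining leaves with $\mu=0$.} Solve $\cL\psi=-G$ and $\cL\chi=G\psi-\pi(G\psi)$. Integration by parts gives $\pi(G\psi)=\frac D2\pi(\psi'^2)>0$. Put
\[
V_1=\log\ell+\psi\ell^{-1}+\chi\ell^{-2}+w^{2n}\ell^{-3},\qquad V_2=\ell+w^{2k},\quad 2k>\deg G .
\]
By~\eqref{e:Conf}, $\cL V_1\le-(\pi(G\psi)+o(1))\ell^{-2}$ for $|w|\le2\ell^\eta$. Also $\cL V_2\le-1$ for $|w|\ge W-1$, with $W$ large. We have $V_1<V_2$ near $|w|=W$, and $V_1>V_2$ near $|w|=\ell^\eta$ if $n$ is large. Use $V_1$ inside, $V_2$ outside, and their minimum in between.

\emph{Rays on which $F$ points away from every rising end.} We exclude the cases above and look for $V=\ell+\psi(w)$. Near an end that is not rising, let $\psi=as'$ with $p+a\alpha'<0$. This is possible because $\alpha'\neq0$ or $p<0$. Near a rising end, let $\psi=d^{-n}$ with $n$ large. By~\eqref{e:End}, $\cL V\le-c\theta_0$ near both ends. On an arc we extend $\psi'$ by a partition of unity, as in Case 1 of Proposition~\ref{p:Local}.

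On a leaf we have $\theta_0\geq1$ near the ends. Put
\[
\varpi=\exp\Big(\frac2D\int_0^wF\Big),\qquad\Phi=\frac D2\varpi\psi'+\int_0^w\varpi G,\qquad\text{so that}\quad\Phi'=\varpi\,\cL V .
\]
The function $\Phi$ is defined and decreasing near $\pm\infty$. After shrinking these neighborhoods, it extends to $\R$ with $\Phi'<0$, provided that $\Phi(-\infty)-\Phi(+\infty)>0$. If $\varpi$ is not integrable, this difference is $+\infty$, because $\Phi'\le-c\varpi$ near the ends. Otherwise the leaf is confining, and the difference is $-\int\varpi G$, which is positive since $\mu<0$. The extension defines $\psi'$ on $\R$.

In both cases $\psi$ is tame, $\cL V\le-c\jw^{-C}$, and $\psi\ge-C-C\log\jw$. So $V\ge\ell/2$ for small $\eps$, and~\eqref{e:Transfer} applies.

\emph{The remaining case.} Since (T2) and (T3) fail, $F\equiv0$ and exactly one end is rising. This is impossible on an arc, where $G$ has constant sign. So the ray is a noisy leaf, and $G$ has leading term $gw^k$ with $k$ odd. Apply the extension argument above to
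\[
\tilde F(y)=-\frac{gy^{k+1}}{k+2},\qquad\tilde G(y)=gy^k,
\]
starting from $\psi=(k+3)\log|y|$ at the end where $\tilde G>0$, and $\psi=0$ at the other. As $\tilde F$ is not confining, we obtain $\psi$ bounded below, with $y\psi'$ bounded and $\frac D2\psi''+\tilde F\psi'+\tilde G\le-c(1+|y|^k)$. With $y=w\ell^{-1/(k+2)}$, the tame function $V=\log\ell+\psi(y)$ satisfies
\[
\ell^{2/(k+2)}\cL V=\tfrac D2\psi''+\tilde F\psi'+\tilde G+o(1+|y|^k)\le-c .\qedhere
\]
\end{proof}

\subsection{End of the proof of Theorem~\ref{t:Exit}}
Suppose that there is no trap. Fix $\eps$ small, and then $K$ large. We claim that from any state of $\cN_j(\eps/2)\cap\cB_K$, the chain leaves $\cN_j(\eps)\cap\cB_K$ almost surely, and does so through an incoming side with probability at most $1/2$.

For an arc or leaf, exit follows from Lemma~\ref{l:NoTrap}. By concavity, $\cA(-1/V)\le\cA V/V^2\le-r^{-C}$. So $1/4-1/V+B$ is a nonnegative supersolution if $n$ in~\eqref{e:Barrier} is large. It is at most $1/2$ initially and at least $1$ beyond the incoming sides, which proves the claim.

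For an axis, $B$ itself gives the probability bound, and only exit has to be shown. If the end is not rising, some monomial $e^{s+b's'}$ is dissipative, and it tends to infinity on $\cN_0(\eps)$. If the end is rising, then on the event of no exit both $x_1^{-1/2}$ and~\eqref{e:Axis} converge, so $x_2$ is eventually constant. But while $x_2$ has a given value, the $n$-th jump changes it with conditional probability at least $c/x_1\ge c/n$, because $Q\not\equiv0$. By the conditional Borel--Cantelli lemma, this event is null.

Next consider the cone $\{\eps s/2\le s'\le2s/\eps\}$ of a sector. Since (T1) fails, the velocity lies outside this cone. So some dissipative monomial tends to infinity on it, and the chain almost surely leaves the bulk or enters some $\cN_j(\eps/2)$. If it has just crossed an outgoing side of $\cN_j(\eps)$, the supersolution $e^{\eps s/2-s'}$ shows that it leaves the cone back into $\cN_j(\eps/2)$ with probability at most $1/2$.

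Thus from $\cN_j(\eps/2)$, with probability at least $1/4$, the chain leaves the bulk or passes through an outgoing side to the neighborhood $\cN_{j'}(\eps/2)$ of the next ray. No sector is outgoing for both of its rays, since this would force $\alpha,\alpha'>0$. Successive passages therefore go in one direction along the chain of rays. Hence $\mathbb P_x(T_K<\infty)\ge4^{-N-1}$ for all $x\in\cB_K$, and L\'evy's zero--one law shows that this probability is $1$.\qed

\appendix

\section{The threshold of the example}\label{s:Kummer}

After rescaling $w$ by $2^{1/3}$, the equation given by~\eqref{e:ExLeaf} is $\phi''+\frac13w^2\phi'-aw\phi=0$ with $a=2b$. This equation and its critical value $a=1/6$ are familiar from integrated Brownian motion, see~\cite{DW}. We include the computation. Let $M$ be Kummer's function and $t=-w^3/9$. Two independent solutions are
\[
\phi_0=M(-a,\tfrac23,t),\qquad\phi_1=w\,M(\tfrac13-a,\tfrac43,t).
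\]
We use that $M(p,q,t)=e^tM(q-p,q,-t)$, and that $M(p,q,t)\sim\Gamma(q)e^tt^{p-q}/\Gamma(p)$ as $t\to+\infty$, see~\cite[Section~13.1]{AS}.

Let $0<a<1/3$. Then $\phi_1$ vanishes only at $0$, and $\phi_0/\phi_1$ decreases on each half-line, since the Wronskian has constant sign. Its range is $(-\infty,L_-)$ on the negative half-line and $(L_+,\infty)$ on the positive one. Here $L_+>0$ and
\[
\frac{L_-}{L_+}=-\frac{\Gamma(\frac13-a)\Gamma(\frac23+a)}{\Gamma(-a)\Gamma(1+a)}=\frac{\sin\pi a}{\sin\pi(\frac13-a)} .
\]
Some nonzero solution has two zeros exactly when the ranges overlap, i.e., when $a>1/6$. Hence the threshold is $1/12$.

\section{Proof of Corollary~\ref{c:AL}}\label{s:Cor}

The construction of Section~\ref{s:Patch} is local along the chain. It suffices to carry it out from the $x_1$-axis to the last arc of the diagonal chart, with no condition at the far end of that arc. In this region, the hypotheses of~\cite{AL26} have the following consequences. Every complex $y$ that dominates alone has nonzero $S_2$-drift. All roots are simple, the dominant drift does not vanish there, and it decreases $x_1$ at the attractive ones. Diagonal roots with $g=G_0(u_*)>0$ have $f=F_0'(u_*)>bg$. Finally, the total rate $\lambda$ is at least $c\|x\|$.

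The vertices are then the points $m=y-e_2$, and $v_m$ is a nonzero multiple of $e_2$. So both our assumptions hold, and the sectors of the first kind have gain $1$.

Off the diagonal, after exchanging the species, $D_0>0$ and $F_0=-\gamma uG_0$. All descendants of a root thus have $\rho=\rho_0$, $G\equiv0$ and $F$ of degree one, and their sectors have gain $1$. A repulsive root gives a leaf with $\tau=\infty$. An attractive root gives a slow leaf. There we may take for $\Psi$ the expansion of $\gamma^{-1}\log(x_2/u_*)$. Since $-\cA\Psi\asymp\lambda/\|x\|$ and $\cQ(\Psi)=O(\lambda/\|x\|^2)$, we get $\mu<0=\sigma^2$, $\tau=\infty$ and $\bar\rho\ge0$. In particular, the spanning condition on the $\xi^\nu$ is not needed here.

On the diagonal, a root with $g<0$ gives a leaf with $G=g$ and $\tau=\infty$, and two sectors with $\alpha+\alpha'=g<0$. For a root with $g>0$, give the leaf an exponent slightly below $f/g+1/2$. By Section~\ref{s:Examples} and $f>bg$, its two sector inequalities hold whenever the exponents of the arcs are close to $b$.

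Give all other rays exponents close to $b$, with $b_0=b$, strictly decreasing across the remaining sectors of gain $1$. This vector is admissible, and all speeds are nonnegative. Proposition~\ref{p:Local} and the patching that follows it conclude the proof.\qed

\end{document}
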